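# A short proof of the dissipative Mourre theorem for form perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Royer's uniform resolvent estimate and limiting absorption principle for dissipative form perturbations, including the dependence on the Mourre constant. We estimate the resolvent between spectral projections of the conjugate operator on intervals of length one. On such a block, Mourre's singular nonlinear differential inequality is replaced by $\|X'\|\le C(1+\|X\|)$. The weights enter only at the end, through the Cauchy–Schwarz inequality. The proof uses fewer hypotheses and gives a better Hölder exponent.

## 1. The theorem

Let $H_0$ be self-adjoint and bounded below on a Hilbert space $\mathcal H$, whose inner product is linear in the first argument. Let $\mathcal K$ be the form domain of $H_0$, so that $\mathcal K\subset\mathcal H\subset\mathcal K^*$. The norms of $\mathcal K$ and $\mathcal K^*$ are $\|u\|_\pm=\|(1+|H_0|)^{\pm1/2}u\|$. For $S\in\mathcal L(\mathcal K,\mathcal K^*)$ we write $S[u]=\langle Su,u\rangle$.

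Let $\Theta\in\mathcal L(\mathcal K,\mathcal K^*)$ satisfy $0\le\Theta[u]\le C_\Theta\|u\|_+^2$, and put
$$H=H_0-i\Theta .$$
For $\operatorname{Im}z>0$, the operator $H-z:\mathcal K\to\mathcal K^*$ is invertible by the Lax–Milgram theorem. The restriction $R(z)$ of its inverse to $\mathcal H$ is the resolvent of the maximal dissipative operator defined by the form $H$.

Let $A$ be self-adjoint on $\mathcal H$, let $J$ be an interval, and let $\alpha\in(0,1]$ and $\beta,\Upsilon\ge0$. We make three assumptions.

**(H1)** The group $e^{itA}$ leaves $\mathcal K$ invariant.

As usual, it then restricts to a $C_0$-group on $\mathcal K$ [ABG, Prop. 3.2.5]. Let $\mathcal E$ be the domain of its generator, which is dense in $\mathcal K$. For $S\in\mathcal L(\mathcal K,\mathcal K^*)$, the commutator $[S,iA]$ is the form $i\langle SAu,v\rangle-i\langle Su,Av\rangle$ on $\mathcal E$.

**(H2)** The forms $B=[H,iA]$ and $B_2=[B,iA]$ extend to elements of $\mathcal L(\mathcal K,\mathcal K^*)$, with $\|B\|\le\sqrt\alpha\,\Upsilon$ and $\|B_2\|\le\alpha\Upsilon$.

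**(H3)** For all $v\in\mathcal K\cap\operatorname{Ran}\mathbf 1_J(H_0)$,
$$\operatorname{Re}B[v]+\beta\,\Theta[v]\ge\alpha\|v\|^2 .$$

The real part of $B$ is $B_0=[H_0,iA]$, so (H3) is the Mourre estimate of [R2]. Thus (H1)–(H3) hold whenever $A$ is conjugate to $H$ on $J$ with bounds $(\alpha,\beta,\Upsilon)$ in the sense of [R2]. That definition also requires $\|B+\beta\Theta\|\,\|B_0\|\le\alpha\Upsilon$ and $\beta\|[\Theta,A]\|\le\alpha\Upsilon$, which we do not need.

Fix a compact interval $I\subset\mathring J$. Put $\mathbb C_{I,+}=\{z:\operatorname{Re}z\in I,\ \operatorname{Im}z>0\}$ and $\langle x\rangle=(1+x^2)^{1/2}$.

**Theorem.** *Assume (H1)–(H3). Let $\delta>\frac12$ and $z,z'\in\mathbb C_{I,+}$.*

*(i) We have*
$$\|\langle A\rangle^{-\delta}R(z)\langle A\rangle^{-\delta}\|\le C\alpha^{-1}.$$

*(ii) If $0<\theta<1$ and $\theta\le\delta-\frac12$, then*
$$\|\langle A\rangle^{-\delta}(R(z)-R(z'))\langle A\rangle^{-\delta}\|\le C\alpha^{-1-\theta}|z-z'|^\theta .$$
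*Consequently, the limit $\langle A\rangle^{-\delta}R(\lambda+i0)\langle A\rangle^{-\delta}$ exists in $\mathcal L(\mathcal H)$ for every $\lambda\in\mathring J$. It is continuous on $\mathring J$ and satisfies the same Hölder estimate on $I$.*

*The constant $C$ depends only on $C_\Theta,I,J,\beta,\Upsilon,\delta$ and, in (ii), on $\theta$.*

The value $\theta=\frac{2\delta-1}{2\delta+1}$ is admissible for every $\delta>\frac12$, and it gives $1+\theta=\frac{4\delta}{2\delta+1}$. This case is Royer's main theorem [R2, Theorem 4.1].

## 2. Earlier proofs and what is new

The only proof of Royer's theorem in this generality that I know is the one in [R2]. Following [M1, JMP, R1], it has three main parts.

1. It deforms $H$ by $-i\varepsilon M$, where $M=\phi(H_0)(B+\beta\Theta)\phi(H_0)$ and $\phi$ is a smooth cutoff. Bounding $[M,A]$ requires commuting $A$ with $e^{itH_0}$ and then with $\phi(H_0)$.
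2. It proves four coupled estimates for the deformed resolvent.
3. It places this resolvent between the weights $\langle A\rangle^{-\delta}\langle\varepsilon A\rangle^{\delta-1}$ and derives an inequality of the type
$$\|F'\|\le C\big(\varepsilon^{\delta-1}+\varepsilon^{-1/2}\|F\|+\varepsilon^{\delta-3/2}\|F\|^{1/2}\big),$$
which is solved by an iteration lemma from [JMP].

For self-adjoint operators, two other routes are known. The version of Mourre's method in [ABG, Ch. 7] and [BGS] has no cutoff in the deformation, and [BGS] obtains the regularity of order $\delta-\frac12$. This method was adapted to contractions in [AB] and, in 2026, to unitary operators in [K]. It allows less regularity than two commutators, a question not considered here. Even with two commutators, it uses $\varepsilon$-dependent weights or test vectors and a singular nonlinear differential inequality. The proofs in [GJ, G] avoid differential inequalities, but need commutator expansions for functions of $A$ based on the Helffer–Sjöstrand formula.

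The proof below uses no commutator with a function of $H_0$, no commutator expansion, no regularised weights and no nonlinear differential inequality. Put
$$\Pi_n=\mathbf 1_{[n,n+1)}(A),\qquad n\in\mathbb Z .$$
We write $a\lesssim b$ for $a\le Cb$, where $C$ depends only on $C_\Theta,I,J,\beta,\Upsilon$. We prove directly that
$$\|\Pi_mR(z)\Pi_n\|\lesssim\frac1\alpha \tag{1}$$
and that, when $h=|z-z'|/\alpha\in(0,1]$,
$$\|\Pi_m(R(z)-R(z'))\Pi_n\|\lesssim\frac h\alpha\Big(|m-n|+\log\frac eh\Big). \tag{2}$$
The theorem follows by summation.

Several ingredients are borrowed. The deformation and the quadratic estimate are Mourre's [M1]. Lemma 1 is a dissipative form version of the estimate without cutoffs in [ABG, §7.3], with $\Theta$ treated by Cauchy–Schwarz as in [R2]. Conjugation by $e^{\varepsilon A}$ is used between half-line projections of $A$ in [M2, J]. The self-adjoint case of (1), and the positivity argument in Step 2 below, go back to [M2], where they build on the weighted estimate.

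What is new, to my knowledge, is to start from the blocks. On $\operatorname{Ran}\Pi_n$, conjugation by $e^{\varepsilon A}$ changes norms by a factor of at most $e^{\varepsilon}$, and it cancels exactly the terms that make the usual differential inequality singular.

## 3. Two lemmas

For $z\in\mathbb C_{I,+}$ and $\varepsilon\ge0$, let
$$T=H-i\varepsilon B-z\in\mathcal L(\mathcal K,\mathcal K^*).$$

**Lemma 1.** *There is $\varepsilon_0\in(0,1]$, depending only on $C_\Theta,I,J,\beta,\Upsilon$, such that for $0<\varepsilon\le\varepsilon_0$, $u\in\mathcal K$ and $S\in\{T,T^*\}$,*
$$\alpha\varepsilon\|u\|_+^2\lesssim|S[u]|+\|Su\|_-^2. \tag{3}$$

*Proof.* By shrinking $J$ we may assume that it is bounded. Write $u=v+w$ with $v=\mathbf 1_J(H_0)u$. We have $1+|\lambda|\lesssim|\lambda-z|$ for real $\lambda\notin J$. The spectral theorem therefore gives
$$\|v\|_+\lesssim\|v\|,\qquad \|w\|_+\lesssim\|(H_0-z)u\|_-=\|(H_0-\bar z)u\|_- .$$
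By Cauchy–Schwarz, $\|\Theta u\|_-^2\le C_\Theta\Theta[u]$. Using $H_0-z=T+i\Theta+i\varepsilon B$, or its adjoint, we get
$$\|w\|_+^2\lesssim\|Su\|_-^2+\Theta[u]+\alpha\varepsilon^2\|u\|_+^2. \tag{4}$$

Now apply (H3) to $v$. We have $B[v]=B[u]-\langle Bw,u\rangle-\langle Bv,w\rangle$ and $\Theta[v]\le2\Theta[u]+2C_\Theta\|w\|_+^2$. Since $\|u\|_+^2=\|v\|_+^2+\|w\|_+^2$, there are constants $c,C>0$ such that
$$3c\alpha\|u\|_+^2\le\operatorname{Re}B[u]+2\beta\Theta[u]+2\sqrt\alpha\,\Upsilon\|u\|_+\|w\|_++C\|w\|_+^2 .$$
The third term on the right is at most $c\alpha\|u\|_+^2+c^{-1}\Upsilon^2\|w\|_+^2$. Insert (4) and take $\varepsilon_0$ small enough to absorb its last term. This gives
$$c\alpha\|u\|_+^2\le\operatorname{Re}B[u]+C'\big(\Theta[u]+\|Su\|_-^2\big).$$
Decrease $\varepsilon_0$ so that $C'\varepsilon_0\le1$, and multiply by $\varepsilon$. Then (3) follows, because
$$\varepsilon\operatorname{Re}B[u]+\Theta[u]\le-\operatorname{Im}T[u]\le|S[u]|.\qquad\square$$

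Since $|S[u]|\le\|Su\|_-\|u\|_+$ and $\alpha\varepsilon\le1$, (3) implies $\alpha\varepsilon\|u\|_+\lesssim\|Su\|_-$. So $T$ and $T^*$ are both bounded below, and $T$ has an inverse $G=G(\varepsilon,z)$ with
$$\|G\|_{\mathcal K^*\to\mathcal K}\lesssim\frac1{\alpha\varepsilon}. \tag{5}$$
Put
$$N_n=\|G\Pi_n\|_{\mathcal H\to\mathcal K}+\|G^*\Pi_n\|_{\mathcal H\to\mathcal K}.$$
Apply (3) with $S=T$, $u=G\Pi_nf$, and with $S=T^*$, $u=G^*\Pi_nf$. We obtain
$$\alpha\varepsilon N_n^2\lesssim1+\|\Pi_nG\Pi_n\|. \tag{6}$$

The operator $T$ is also invertible at $\varepsilon=0$. Hence $G$ is norm $C^1$ in $\varepsilon\in[0,\varepsilon_0]$, with $\partial_\varepsilon G=iGBG$. It is holomorphic in $z$, with $\partial_zG=G^2$. Define
$$X_{mn}(\varepsilon,z)=(\Pi_me^{\varepsilon A})\,G\,(e^{-\varepsilon A}\Pi_n)\in\mathcal L(\mathcal H).$$
The outer factors are bounded functions of $A$, and $X_{mn}(0,z)=\Pi_mR(z)\Pi_n$.

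**Lemma 2.** *For $0\le\varepsilon\le\varepsilon_0$,*
$$\partial_\varepsilon X_{mn}=-\varepsilon\,(\Pi_me^{\varepsilon A})\,GB_2G\,(e^{-\varepsilon A}\Pi_n). \tag{7}$$

*Proof.* Let $U_t=e^{itA}$ and $D=[T,iA]=B-i\varepsilon B_2$. For $u,v\in\mathcal E$, differentiating $s\mapsto\langle TU_su,U_{s-t}v\rangle$ gives
$$\langle TU_tu,v\rangle-\langle Tu,U_{-t}v\rangle=\int_0^t\langle DU_su,U_{s-t}v\rangle\,ds .$$
By density this holds for all $u,v\in\mathcal K$. Take $u=Gf$ and $v=G^*g$ with $f,g\in\mathcal D(A)$. The left side becomes $\langle Gf,U_{-t}g\rangle-\langle GU_tf,g\rangle$. Differentiating at $t=0$ gives, as forms on $\mathcal D(A)$,
$$AG-GA=-iGDG=-iGBG-\varepsilon GB_2G .$$
Thus $\partial_\varepsilon G+AG-GA=-\varepsilon GB_2G$. Since $\operatorname{Ran}\Pi_n\subset\mathcal D(A)$ for every $n$, the product rule gives (7). $\square$

## 4. Proof of the theorem

We have $\|\Pi_me^{\varepsilon A}\|\,\|e^{-\varepsilon A}\Pi_n\|\le e^{\varepsilon(m-n+1)}$. So the exponential factors cost at most $e^2$ whenever $\varepsilon(m-n)\le1$. In particular, (7) and (H2) give
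$$\|\partial_\varepsilon X_{mn}\|\lesssim\alpha\varepsilon N_mN_n\qquad\text{if }\varepsilon(m-n)\le1. \tag{8}$$

**Step 1: diagonal blocks.** Undoing the conjugation shows that $\|\Pi_nG\Pi_n\|\le e\|X_{nn}\|$. Hence (8) and (6) give
$$\boxed{\ \|\partial_\varepsilon X_{nn}\|\lesssim1+\|X_{nn}\|\ }$$
By (5), $\|X_{nn}(\varepsilon_0,z)\|\lesssim1/\alpha$. Gronwall's lemma yields $\|X_{nn}\|\lesssim1/\alpha$ on all of $[0,\varepsilon_0]$. Returning to (6) and (8), we obtain for $0<\varepsilon\le\varepsilon_0$
$$N_n\lesssim\frac1{\alpha\sqrt\varepsilon},\qquad\text{and}\qquad\|\partial_\varepsilon X_{mn}\|\lesssim\frac1\alpha\quad\text{if }\varepsilon(m-n)\le1. \tag{9}$$

**Step 2: proof of (1).** If $m\le n$, then $\|X_{mn}(\varepsilon_0,z)\|\lesssim1/\alpha$ by (5). Integrating the second bound in (9) over $[0,\varepsilon_0]$ gives (1).

Now let $m>n$. Write $R=R(z)$ and $P=(R-R^*)/2i$. Then $P\ge0$, since $\langle Pf,f\rangle=\Theta[Rf]+\operatorname{Im}z\,\|Rf\|^2$. We have
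$$\Pi_mR\Pi_n=(\Pi_nR\Pi_m)^*+2i\,\Pi_mP\Pi_n ,$$
and Cauchy–Schwarz gives
$$\|\Pi_mP\Pi_n\|^2\le\|\Pi_mP\Pi_m\|\,\|\Pi_nP\Pi_n\|\le\|\Pi_mR\Pi_m\|\,\|\Pi_nR\Pi_n\| .$$
So (1) follows from the case already proved.

**Step 3: proof of (2).** Let $\tau=\varepsilon_0/(1+|m-n|)$ and $0<\varepsilon\le\tau$. Differentiate the definition of $X_{mn}$ and formula (7) with respect to $z$. Since $\partial_zG=G^2$, (5) and (9) give
$$\|\partial_zX_{mn}\|+\|\partial_z\partial_\varepsilon X_{mn}\|\lesssim\big(1+\varepsilon\|B_2\|\,\|G\|_{\mathcal K^*\to\mathcal K}\big)N_mN_n\lesssim\frac1{\alpha^2\varepsilon}.$$
Write $\Delta F=F(z)-F(z')$, and recall that $|z-z'|=\alpha h$. Integrating along the segment $[z',z]\subset\mathbb C_{I,+}$, and using (9) once more, we find
$$\|\Delta X_{mn}(\tau)\|\lesssim\frac h{\alpha\tau},\qquad\|\Delta\partial_\varepsilon X_{mn}(\varepsilon)\|\lesssim\frac1\alpha\min\Big(1,\frac h\varepsilon\Big).$$
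Now
$$\Delta X_{mn}(0)=\Delta X_{mn}(\tau)-\int_0^\tau\Delta\partial_\varepsilon X_{mn}\,d\varepsilon ,$$
and $\int_0^1\min(1,h/\varepsilon)\,d\varepsilon=h\log(e/h)$. This proves (2).

**Step 4: summation.** From here on, constants may also depend on $\delta$ and $\theta$. For $Y\in\mathcal L(\mathcal H)$, Cauchy–Schwarz and the identity $\sum_n\|\Pi_nf\|^2=\|f\|^2$ give
$$\|\langle A\rangle^{-\delta}Y\langle A\rangle^{-\delta}\|^2\lesssim\sum_{m,n}\langle m\rangle^{-2\delta}\langle n\rangle^{-2\delta}\|\Pi_mY\Pi_n\|^2. \tag{10}$$
Since $2\delta>1$, (1) and (10) prove (i).

For $h\ge1$, the estimate in (ii) follows from (i). For $0<h<1$, we have $h\log(e/h)\lesssim h^\theta$, so (1) and (2) give
$$\alpha\|\Pi_m\,\Delta R\,\Pi_n\|\lesssim h^\theta+\min(1,h|m|)+\min(1,h|n|).$$
Since $2\delta\ge1+2\theta$ and $0<\theta<1$,
$$\sum_n\langle n\rangle^{-2\delta}\min(1,h|n|)^2\le h^2\sum_{1\le|n|\le1/h}|n|^{1-2\theta}+\sum_{|n|>1/h}|n|^{-1-2\theta}\lesssim h^{2\theta}.$$
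By (10), $\|\langle A\rangle^{-\delta}\Delta R\,\langle A\rangle^{-\delta}\|\lesssim h^\theta/\alpha$, which is the estimate in (ii).

The weighted resolvent is therefore uniformly continuous in norm on $\mathbb C_{I,+}$. It extends to the closure of this set with the same bounds. As the compact interval $I\subset\mathring J$ was arbitrary, the statements on boundary values follow. $\blacksquare$

**Remark.** The exponent $\frac{2\delta-1}{2\delta+1}$ is stated in [R2] for all $\delta>\frac12$. The proof there reduces to $\delta\le1$, and so gives the exponent $\frac13$ when $\delta>1$. The argument above covers the whole stated range. It gives the larger exponent $\delta-\frac12$ when $\delta<\frac32$, and every exponent below $1$ when $\delta\ge\frac32$.
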